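\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pp}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}

\title[Irregular surfaces with $K^2\le 4p_g-3$]{On the classification of minimal surfaces of maximal Albanese dimension with $K^2\le 4p_g-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apart from two known series, minimal surfaces of general type and maximal Albanese dimension satisfy $K^2\ge 4p_g-4$ (see \cite{DLL}). We list those with $K^2=4p_g-4$. We show that those with $K^2=4p_g-3$ are the Chen--Hacon surfaces and the symmetric squares of curves of genus $4$, with the possible exception of surfaces with $p_g=4$, $q=3$ and an elliptic pencil.
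\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Debarre \cite{De} proved that $K^2\ge 2p_g$ for minimal irregular surfaces of general type, and Ciliberto, Mendes Lopes and Pardini \cite{CMP} classified the surfaces on this line. Those with $q\ge2$ have maximal Albanese dimension and $p_g\le4$. The sharp bound for every $p_g$ was found recently by Du, Ling and L\"u \cite{DLL}: in maximal Albanese dimension $K^2\ge4p_g-4$, except for the products with a factor of genus $2$ and the symmetric squares of curves of genus $3$. We extend the classification to this line and to the next one.

\begin{thm}\label{classification}
Let $S$ be a minimal complex surface of general type and maximal Albanese dimension.

One has $K^2=4p_g-4$ if and only if one of the following occurs:
\begin{enumerate}
\item[(i)] $q=2$ and $S$ is the minimal resolution of a double cover of an abelian surface, whose branch curve is ample with at most negligible singularities;
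\item[(ii)] $q\ge3$ and $S$ is the minimal resolution of a double cover of $B\times E$, with $g(B)=q-1$ and $g(E)=1$, whose branch curve has at most negligible singularities and has degree $2$ over $B$;
\item[(iii)] $p_g=4$, $q=3$ and the canonical model of $S$ is a divisor of type $(1,1,2)$ in an abelian threefold;
\item[(iv)] $p_g=5$, $q=4$ and $S=(C_1\times C_2)/\Z_2$, where $C_1,C_2$ have genus $3$ and $\Z_2$ acts freely on both;
\item[(v)] $p_g=5$, $q=4$ and $S$ has no pencil of genus $\ge2$;
\item[(vi)] $S$ is the product of two curves of genus $3$.
\end{enumerate}

If $K^2=4p_g-3$, then $q\le4$, $p_g=2q-2$ and:
\begin{enumerate}
\item[(vii)] for $q=2$, $S$ is a Chen--Hacon surface;
\item[(viii)] for $q=3$, the Albanese map is birational onto its image and $S$ has a pencil of genus $1$;
\item[(ix)] for $q=4$, $S$ is the symmetric square of a curve of genus $4$.
\end{enumerate}
\end{thm}

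The Chen--Hacon surfaces are the triple covers of abelian surfaces described in \cite{CH,PP}, and Schoen's surfaces \cite{Sc} are examples of (v). So all cases other than (viii) occur. We have not been able to decide whether (viii) occurs, and we do not study the moduli of the surfaces in (v). The surfaces of \cite{CMP} with $q\ge2$ are the members with $\chi=1$ of family (i) and of the two exceptional series. The theorem also settles the whole range $p_g\ge3$, $K^2\le3p_g$ in maximal Albanese dimension, since (v) and (viii) lie outside it.

Some of the cases were known. Case (i) is in \cite{BPS,LZ}. Under the assumption $K^2<\frac92\chi$, the surfaces with $q\ge3$ on these two lines are treated in \cite{LZ,Co}. That (v) is the only case with $K^2=4p_g-4$, $q\ge4$ and no pencil of genus $\ge2$ is in \cite{DLL}, and case (iv) appears in \cite{BNP}. Case (iii) follows from \cite{DL2} once the Albanese map is known to be birational. The surfaces with $p_g=q=2$ and $K^2=5$ are classified in \cite{DJZ}. We rely on the preprints \cite{DJZ,DL1,DL2,DLL}.

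The main step is Theorem \ref{thm:main}, on surfaces with $p_g=2q-2$ and $K^2=8q-11$ (see \S\ref{sec:main}). It characterizes the symmetric square of a curve of genus $4$ by its numerical invariants, whereas the characterizations in \cite{Ra} and \cite{MPP1} prescribe the class of the Albanese image or the existence of a special curve. There are two tools. The first is a count of moduli in the spirit of \cite{Ca1}, which needs no assumption on the singularities of the Albanese map and shows that the Albanese variety moves in a large family (see \S\ref{ssec:def}). The second is the Fourier--Mukai transform, which we apply to the canonical bundle and to the normal bundle. In \S\ref{sec:proof} we reduce Theorem \ref{classification} to Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Notation and known results}\label{ssec:known}

Throughout, $S$ is a minimal complex surface of general type and maximal Albanese dimension, with invariants $K^2,p_g,q,\chi$. We denote by $a\colon S\to A$ the Albanese map, by $Y$ its image and by $V$ the tangent space to $A$ at $0$, so that $V^*=H^0(\Omega^1_S)$. We call $a$ birational if it is birational onto $Y$. The symmetric square of a curve $C$ is denoted by $C(2)$.

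A \emph{pencil of genus $b$} is a map with connected fibres onto a curve of genus $b$. We say that $S$ is \emph{fibred} if it has a pencil of genus $\ge2$. This is a topological property \cite{Ca2}. If $S$ is not fibred, then by the Castelnuovo--de Franchis theorem the kernel of
\[
\Phi\colon\textstyle\bigwedge^2V^*\to H^0(K)
\]
contains no non--zero decomposable element. Hence, for non--zero subspaces $U_0,U_1\subseteq V^*$ of dimensions $n_0,n_1$ with $U_0\cap U_1=0$,
\begin{equation}\label{eq:cdf}
\dim\Phi(\textstyle\bigwedge^2U_i)\ge2n_i-3,\qquad \dim\Phi(U_0\wedge U_1)\ge n_0+n_1-1.
\end{equation}
In the same way $p_g\ge\rk\Phi\ge2q-3$.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 1.1]{DLL}} One has $K^2\ge4p_g-4$, unless $S$ is a product with a factor of genus $2$ or $S=C(2)$ with $g(C)=3$.
\item[(b)] {\rm\cite[Theorem 1.1]{DL2}} If $a$ is birational, then $K^2\ge6\chi+2q-6$. If equality holds, then either $S$ is a product, or $q=3$ and $Y$ is the canonical model of $S$.
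\item[(c)] {\rm\cite{HP,Pi,MPP2,DL1}} If $S$ is not fibred and $p_g=2q-3$, then either $q=4$ or $S=C(2)$ with $g(C)=3$.
\item[(d)] {\rm\cite[Lemma 2.1]{MP}} If $S$ is not fibred and $q\ge3$, then the quotient of $S$ by any involution has positive geometric genus.
\item[(e)] {\rm\cite[Theorem 1.1]{MPP1}} If $S$ contains an irreducible curve $C$ with $C^2>0$ and $p_a(C)=q$, then $S$ is a product of curves or the symmetric square of a curve of genus $q$.
\end{enumerate}
\end{thm}

If $A$ is simple, then the $\alpha\in\Pic^0(S)$ with $h^1(K+\alpha)\ne0$ are finitely many torsion points (see \cite{GL,Si}).

\subsection{The Gauss map}\label{ssec:gauss}

Assume that $a$ is birational. Then $Y$ has finite stabilizer, so the Gauss map $S\dashrightarrow\GG={\rm Gr}(2,V)$ has finite degree $e$ onto a surface $\Sigma$. Let $\widetilde S$ be a blow--up of $S$ on which it is a morphism, let $Q$ be the pull back to $\widetilde S$ of the universal quotient bundle, and set $M=\det Q$. Then $K_{\widetilde S}=M+F$, where $F$ is the fixed divisor of the image of $\Phi$. We will use the multiplication map
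\[
\mu\colon V^*\otimes H^0(K)\to H^0(\Omega^1_S\otimes K).
\]

Let $q\ge4$. The lines of $\pp(V)$ parametrized by $\Sigma$ sweep out a non--degenerate threefold (see \cite[\S4]{DL2}). Let $W\subset V$ be a general subspace of codimension $3$, and let $Z\subset\widetilde S$ be the scheme of points whose tangent plane meets $W$ non--trivially. It is finite and reduced, and it avoids any given curve. Its length $\delta=c_2(Q)$ is the degree of the threefold times the degree of the natural map from $\pp(T_S)$ onto it. By \cite[(4.3)]{DL2},
\begin{equation}\label{eq:DL}
K^2-6\chi\ge\tfrac12\delta+\tfrac13s,
\end{equation}
where $s$ counts the singular points of the normalization of $Y$ which are not rational double points.

We denote by $h$ the number of conditions imposed by $Z$ on $|K|$. For a subspace $U\subseteq V^*$ of dimension $4$, we let $\kappa(U)$ be the dimension of the kernel of $\mu$ on $U\otimes H^0(K)$, and we let $\kappa$ be its general, hence minimal, value.

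\begin{lem}\label{lem:kappa}
If $q\ge4$, then $h\ge q-3$ and
\[
h^0(Q)-(q-4)\le\kappa\le h^0(F)+p_g-h.
\]
\end{lem}

\begin{proof}
Let $U=\langle\omega_1,\dots,\omega_4\rangle$, with the $\omega_i$ general, and let $W=\langle\omega_1,\omega_2,\omega_3\rangle^\perp$. For $x\in Z$ let $v_x$ span the intersection of $W$ with the tangent plane at $x$. The $v_x$ span $W$, because they form a general linear section of a non--degenerate threefold. Up to a non--zero factor, the value of $\omega_1\wedge\omega$ at $x$ is $\omega(v_x)$. Hence $h\ge\dim W=q-3$.

Suppose $\sum\omega_is_i=0$, with $s_i\in H^0(K)$. Evaluating on the $v_x$ we see that $s_4$ vanishes on $Z$. If $s_4=0$, then $(s_1,s_2,s_3)$ is proportional to $(\omega_2\wedge\omega_3,\omega_3\wedge\omega_1,\omega_1\wedge\omega_2)$, whose fixed divisor is $F$. So it is determined by an element of $H^0(F)$. This gives the upper bound for $\kappa$.

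Given a section of $Q$, lift it locally to a function $\sigma$ with values in $V$. The contraction of $\omega_1\wedge\dots\wedge\omega_4$ with $\sigma$ takes values in $\bigwedge^3U\subset U\otimes\bigwedge^2U$, so it defines a local section of $U\otimes K_{\widetilde S}$. At a general point this vanishes if and only if $\sigma$ lies in the sum of $U^\perp$ and the tangent plane. In particular it does not depend on the lift. We get a map $H^0(Q)\to U\otimes H^0(K)$, whose image lies in $\ker\mu$ since $\bigwedge^3\Omega^1_S=0$. Its kernel is $U^\perp$, because $q-4$ general sections of the globally generated bundle $Q$ of rank $q-2$ are everywhere independent.
\end{proof}

\subsection{Deformations}\label{ssec:def}

We say that $S$ is \emph{generic} if it is the fibre over a very general point of an irreducible component $\mathcal B$ of the reduced base of a Kuranishi family. We then denote by $r$ the dimension of the image of the period map which sends a point of $\mathcal B$ to the corresponding Albanese variety. We use the polarization $(x,y)\mapsto K\cdot x\cdot y$ on $H^1$. Birationality of $a$ is preserved by small deformations, since it means that some fibre of $a$ is a reduced point.

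\begin{prop}\label{prop:moduli}
Let $S$ be generic, with $a$ birational. Then
\[
r\ge\begin{cases}12\chi-2K^2+6&\text{if }q=3,\\ 10\chi-2K^2+4p_g+4-2\kappa&\text{if }q\ge4.\end{cases}
\]
\end{prop}

\begin{proof}
Since $H^0(T_S)=0$, the Kuranishi family is universal at each of its points. By \cite{Cl,Ma}, all obstructions to deforming $S$ lie in the kernel of the contraction map $H^2(T_S)\to\Hom(H^0(\Omega^1_S),H^2(\OO_S))$, which is Serre dual to $\mu$. Hence
\begin{equation}\label{eq:lower}
\dim\mathcal B\ge h^1(T_S)-h^2(T_S)+\rk\mu=10\chi-2K^2+\rk\mu.
\end{equation}

Let $\mathcal B'$ be the fibre of the period map through $S$. Composing the Albanese maps with translations, we get a family of maps to $A$ parametrized by $\mathcal B'\times A$. Their images define, on a dense open set, a map to the Hilbert scheme of $A$. This map has discrete fibres, because $Y$ determines $S$ and has finite stabilizer. So it is an immersion at a general point.

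A tangent vector to $\mathcal B'\times A$ determines a section of the cokernel of $da\colon T_S\to V\otimes\OO_S$, hence a section of $Q$. Where $a$ is an embedding, this is the corresponding section of the normal sheaf of $Y$. The latter sheaf is torsion free, so the tangent space injects into $H^0(Q)$. Thus $\dim\mathcal B-r+q\le h^0(Q)$, and \eqref{eq:lower} gives
\[
r\ge10\chi-2K^2+\rk\mu+q-h^0(Q).
\]
If $q=3$, then $Q=M$, $\ker\mu=H^0(F)$ and $h^0(M)+h^0(F)\le p_g+1$. If $q\ge4$, use $\rk\mu\ge4p_g-\kappa$ and Lemma \ref{lem:kappa}.
\end{proof}

On the other hand, a kernel of $\Phi$ restricts the variation of $A$.

\begin{lem}\label{lem:period}
Let $S$ be generic and not fibred. If $q\ge5$ and $\rk\Phi\le2q-2$, then $r\le2$. If $q=4$ and $\rk\Phi=5$, then $r\le4$.
\end{lem}

\begin{proof}
Let $\mathfrak g\subseteq\mathfrak{sp}(H^1(S,\C))$ be the stabilizer of the kernel of the cup product $\bigwedge^2H^1\to H^2$. It is closed under conjugation. Let $\mathfrak p$ be the space of $\phi\in\mathfrak g$ which map $H^{1,0}$ to $H^{0,1}$ and kill $H^{0,1}$. We view its elements as quadratic forms on $V^*$. The kernel of the cup product is locally constant in families, so the differential of the period map has image in $\mathfrak p$, and $r\le\dim\mathfrak p$.

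Let $\phi\in\mathfrak p$ be non--zero and degenerate, with kernel $U_0$, and let $U_1$ be the orthogonal complement of $U_0$ for the Hodge metric. In a suitable unitary basis $\phi(\omega_j)=c_j\bar\omega_j$, with $c_j\ge0$. Taking repeated brackets with $[\bar\phi,\phi]$, we see that we stay in $\mathfrak p$ if we raise all the $c_j$ to the same odd power. So we may assume that all non--zero $c_j$ equal $1$. Then $[\bar\phi,\phi]\in\mathfrak g$ acts on $V^*$ as the projector onto $U_1$. Therefore $\ker\Phi$ is the sum of its intersections with $\bigwedge^2U_0$, $U_0\wedge U_1$ and $\bigwedge^2U_1$. By \eqref{eq:cdf}, $\rk\Phi\ge3q-6$ if one of the $U_i$ is a line, and $\rk\Phi\ge3q-7$ otherwise.

If $q\ge6$ this is impossible. So all non--zero elements of $\mathfrak p$ are non--degenerate and $\dim\mathfrak p\le1$.

If $q=5$, then the $U_i$ have dimensions $2$ and $3$ in some order, and $\ker\Phi\subset U_0\wedge U_1$ is a pencil of $2\times3$ matrices of constant rank $2$. By Kronecker's normal form it is $\left(\begin{smallmatrix}x&y&0\\0&x&y\end{smallmatrix}\right)$. So the $2$--dimensional summand $P$ is the intersection of the supports of the non--zero elements of $\ker\Phi$, and it does not depend on $\phi$. Thus $\ker\phi$ is $P$ or $P^\perp$. Two elements of $\mathfrak p$ with the same kernel are proportional, since otherwise a non--zero combination of them would have a larger kernel. Hence the discriminant has at most two zeros on $\pp(\mathfrak p)$, and $\dim\mathfrak p\le2$.

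If $q=4$, every degenerate element of $\pp(\mathfrak p)$ is a product of two independent linear forms. These elements give a closed subset of $\pp^3\times\pp^3$ which misses the diagonal, and so has dimension at most $2$. Hence $\dim\mathfrak p\le4$.
\end{proof}

\section{Surfaces with $K^2=8q-11$ and $p_g=2q-2$}\label{sec:main}

These invariants lie on the line $K^2=4p_g-3$. For $q=4$ they are realized as follows.

\begin{ex}\label{ex:sym}
Let $C$ be a curve of genus $4$. Then $C(2)$ is minimal and not fibred, with $p_g=6$, $q=4$ and $K^2=21$, and its Albanese map is birational onto $W_2(C)$. The surface $\Sigma$ parametrizes the secant lines of the canonical image of $C$, which is a twisted cubic when $C$ is hyperelliptic. The curves $p+C$ have genus $4$ and self--intersection $1$.
\end{ex}

\begin{thm}\label{thm:main}
Assume that $S$ is not fibred, that $a$ is birational, and that $p_g=2q-2$ and $K^2=8q-11$. Then either $q=3$ and $S$ has a pencil of genus $1$, or $S$ is as in Example \ref{ex:sym}.
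\end{thm}

The hypotheses are preserved by small deformations. Until the last step of the proof we assume that $S$ is generic.

\begin{lem}\label{lem:q4}
One has $q\le4$. If $q=4$, then $\Phi$ is an isomorphism and $r\ge16-2\kappa$.
\end{lem}

\begin{proof}
Let $q\ge4$. The system $|M|$ is not composed with a pencil, so $h^0(F)\ge2$ would give $p_g\ge h^0(M)+2\ge2q-1$. Hence $h^0(F)=1$. By Proposition \ref{prop:moduli} and Lemma \ref{lem:kappa},
\[
r\ge2q+8-2\kappa\ge2h-2q+10\ge4.
\]
So $q=4$ by Lemma \ref{lem:period}. Suppose that $\Phi$ is not injective. Then $\rk\Phi=5$ and $r\le4$, so $h=1$. Thus a single line of $\Sigma$ passes through a general point of $\pp(V)$. But $\Sigma$ is a divisor in a smooth hyperplane section of $\GG$, so it is cut out there by a hypersurface, whose degree is the number of lines of $\Sigma$ through a general point. Hence $\Sigma$ lies in a second hyperplane, against $\rk\Phi=5$.
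\end{proof}

\begin{lem}\label{lem:q3}
If $q=3$, then $A$ is not simple.
\end{lem}

\begin{proof}
Here $\chi=2$ and $K^2=13$, so $r\ge4$ by Proposition \ref{prop:moduli}. Suppose that $A$ is simple. Simple abelian threefolds of Picard number $>1$ depend on at most $3$ moduli, so $A$ has Picard number $1$. Let $\mathcal P$ be the Poincar\'e bundle on $S\times\Pic^0(S)$, and let $\mathcal R^i$ be the $i$--th direct image of $K\otimes\mathcal P$ on $\Pic^0(S)$. The sheaf $\mathcal R^0$ is reflexive of rank $2$.

\smallskip
\emph{Step 1: $h^1(K+\beta)=0$ for all $\beta\ne0$.} Suppose that this fails for some $\beta$. By duality and Hodge symmetry there are a torsion point $\eta\ne0$ and a non--zero $\omega\in H^0(\Omega^1_S\otimes\eta)$. Let $n$ be a multiple of the order of $\eta$, and let $S_n\to S$ be the pull back of multiplication by $n$ on $A$. The Albanese map of $S_n$ is birational, and $q(S_n)$ is at least $4$ and bounded independently of $n$. Set $U=V^*\oplus\C\omega\subseteq H^0(\Omega^1_{S_n})$. We apply Proposition \ref{prop:moduli} to a generic deformation of $S_n$, for which $r$ is bounded. By semicontinuity,
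\[
2\kappa(U)\ge n^6(14\chi-2K^2)-O(1)=2n^6-O(1).
\]
Now $\kappa(U)$ is the sum, over the $n$--torsion points $\alpha$, of the dimensions of the kernels of
\[
\big(V^*\otimes H^0(K+\alpha)\big)\oplus\big(\omega\otimes H^0(K+\alpha-\eta)\big)\to H^0(\Omega^1_S\otimes K\otimes\alpha).
\]
These dimensions are bounded, and a proper closed subset of $\Pic^0(S)$ contains $o(n^6)$ such points. So the kernel is non--zero for general $\alpha$. If $s_1,s_2$ is a basis of $H^0(K+\alpha)$, we get a non--trivial relation $\omega_1s_1+\omega_2s_2+\omega s_3=0$ with $\omega_1,\omega_2\in V^*$. Hence
\[
(\omega_1\wedge\omega)s_1+(\omega_2\wedge\omega)s_2=0.
\]
Wedge product with $\omega$ is injective on $V^*$. Otherwise a non--zero element of $V^*$ would vanish on the fibres of a pencil of $S_n$, whereas every curve in $A$ generates $A$. So the moving part $|P|$ of $|K+\alpha|$ is the moving part of a pencil in the net $V^*\wedge\omega$. The rational map $\alpha\mapsto\OO_S(P)$ then has image of dimension at most $2$. It is constant, since $\Pic^0(S)$ is simple.

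The direct image $\mathcal L$ of $\OO_S(K-P)\otimes\mathcal P$ is reflexive of rank $1$, hence invertible. The map $H^0(P)\otimes\mathcal L\to\mathcal R^0$ is injective on fibres outside a set of codimension $2$, so it is an isomorphism and $\mathcal R^0$ is locally free. Near $\beta$ there is an exact sequence $0\to\mathcal R^0\to\mathcal E^0\to\mathcal E^1\to\mathcal R^1\to0$ with the $\mathcal E^i$ free. This is impossible, because $\mathcal R^1$ is non--zero of finite length and so has projective dimension $3$.

\smallskip
\emph{Step 2.} Near $0$ the $\mathcal R^i$ are computed by a minimal complex $\OO^4\to\OO^3\to\OO$, whose linear part is given by cup product. The entries of the second map generate the maximal ideal. Its kernel is therefore generated by the three Koszul relations and has projective dimension $1$. The first map is onto this kernel, because $\bigwedge^2H^1(\OO_S)\to H^2(\OO_S)$ is injective. Together with Step 1, this shows that $\mathcal R^0$ is locally free, $\mathcal R^1=0$ and $\mathcal R^2$ has length $1$.

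Let $L$ be the class of $Y$ and set $m=L^3/6$. Write $a_*K=(u/m)L^2$, with $u$ a positive rational number. Then $\ch(a_*\OO_S(K))=L+(u/m)L^2/2+2[{\rm pt}]$. The Fourier--Mukai transform maps $H^{2j}$ to $H^{6-2j}$ and takes $\exp(L)$ to $m\exp(-\ell)$, for a class $\ell$ with $\ell^3=6/m$ (see \cite{Mu}). Thus
\[
\ch(\mathcal R^0)=2-u\ell+m\ell^2/2-[{\rm pt}].
\]
A vector bundle of rank $2$ satisfies $\ch_1^3-6\ch_1\ch_2+12\ch_3=0$, which here reads
\[
u^3=m(3u-2).
\]
So $u$ is an integer and $3u-2$ divides $8$. Hence $u\le2$ and $m\le2$. By adjunction and the minimality of $S$, the class $a^*L-K$ is effective. This gives $13=K^2\le L^3\le12$, a contradiction.
\end{proof}

From now on $q=4$, so that $p_g=6$, $\chi=3$, $K^2=21$ and $c_2=15$. By Lemma \ref{lem:q4} the Gauss map is the canonical map, and $\Sigma\subset\GG\subset\pp^5$ is non--degenerate. The \emph{order} of $\Sigma$, i.e., the number of its lines through a general point of $\pp(V)$, is $\delta/e$. We have $\delta\le6$ by \eqref{eq:DL}, and $\kappa\ge h^0(Q)\ge4$.

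\begin{lem}\label{lem:k5}
If $\kappa\ge5$, then $S$ is as in Example \ref{ex:sym}.
\end{lem}

\begin{proof}
We first show that $\Sigma$ is not covered by lines. The planes of $V$ parametrized by a line of $\GG$ lie in a hyperplane. So otherwise the general curve of a covering family of $S$ would lie in the zero locus of a non--zero $1$--form. Such a curve cannot have positive self--intersection, so it is a fibre of a pencil. The form comes from the base of the pencil and has a zero there, hence $S$ would be fibred.

Let $\mathcal U$ be the tautological subbundle on $\GG$. The kernel of $V^*\otimes\bigwedge^2V^*\to H^0(\mathcal U^*(1))$ is $\bigwedge^3V^*$, of dimension $4$. So a non--zero section of $\mathcal U^*(1)$ vanishes on $\Sigma$. If it vanished on a divisor, its zero locus would be the union of a hyperplane section and a plane, which is impossible. Hence its zero scheme is a surface of class $c_2(\mathcal U^*(1))$, which has degree $5$ and order $2$. By the classification of surfaces of degree $\le5$ in $\pp^5$, $\Sigma$ is either a quintic del Pezzo surface of order $2$ with at most rational double points, or a Veronese surface.

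In the first case $e\le3$, and $e=3$ by Theorem \ref{thm:known}(d), since $\Sigma$ is rational. On the minimal resolution of $\Sigma$, twice the hyperplane class is the sum of five classes of degree $2$, and the moving part of each is a pencil of conics. The preimage in $S$ of a general conic is irreducible, since otherwise it would have a rational component. So $S$ has five linear pencils of irreducible curves whose canonical degrees add up to at most $42$. One of them has $K\cdot C\le8$, hence $C^2\le3$ and $p_a(C)\le6$. This contradicts Xiao's bound $g\ge2q-1$ for the genus of the curves of a linear pencil \cite{X3}.

A Veronese surface in $\GG$ has order $1$ or $3$, and in the former case it parametrizes the secants of a twisted cubic $v(x)=(1,x,x^2,x^3)$. As in \cite{DL2}, we pass to the double cover $S'$ of $S$ which orders the two points $v(x),v(y)$ of a secant. On $S'$ we have $da=v(x)\theta_1+v(y)\theta_2$, with $\theta_1,\theta_2$ rational $1$--forms. The vectors $v(x),v'(x),v(y),v'(y)$ are independent and $da$ is closed, so $d\theta_1=dx\wedge\theta_1=0$, and similarly for $\theta_2$. Thus $v(x)\theta_1$ comes from the curve $C$ in the Stein factorization of $x$. It is holomorphic, because it agrees with $da$ on a general fibre of $y$. Hence $g(C)\ge4$. As $S$ is not fibred, $S'$ is irreducible. Its involution exchanges $x$ and $y$, so we get a dominant map $S\dashrightarrow C(2)$. Then $g(C)=4$, and the map is birational because both surfaces are minimal with $K^2=21$.
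\end{proof}

\begin{lem}\label{lem:k4}
If $\kappa=4$, then:
\begin{enumerate}
\item[(a)] $A$ is simple, $\delta=6$, $\Sigma$ is not rational and $e\deg\Sigma\ge10$;
\item[(b)] $a$ is finite, and in particular $K$ is ample;
\item[(c)] $\NS(S)$ has no sublattice of rank $2$ and discriminant $-22$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $r\ge8$. Polarized abelian fourfolds with non--trivial endomorphisms depend on at most $7$ moduli, so ${\rm End}(A)=\Z$. By \cite{MZ}, the Hodge classes of such a fourfold are multiples of the powers of a polarization $\theta$.

(a) The set $Z$ is the zero scheme of a section of the rank $2$ bundle $Q$. By the residue theorem \cite{GH}, the values on $Z$ of the sections of $K_{\widetilde S}+M$ satisfy a linear relation with no zero coefficient. So the restrictions of $H^0(K)$ and $H^0(M)$ to $Z$ are orthogonal for a perfect pairing, and $2h\le\delta$.

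Suppose that $\Sigma$ has order $\le2$. The same argument on a resolution $\widetilde\Sigma$ gives $p_g(\widetilde\Sigma)=0$. Also $q(\widetilde\Sigma)=0$, since $S$ has no pencil of positive genus. The Koszul sequence of a general section of the quotient bundle on $\widetilde\Sigma$ then gives $h^0(Q)\ge1+(6-2)>\kappa$, a contradiction. So the order is at least $3$, and $e\le2$.

Suppose that $h\le2$. Then the lines of $\Sigma$ through a general point $p$ of $\pp(V)$ span a plane. In affine coordinates, let $\vartheta$ be a local $1$--form defining these planes. If $p+tw$ is a line of $\Sigma$, then $\vartheta_{p+tw}(w)=0$ for all $t$. So the quadratic form $w\mapsto(\partial_w\vartheta)_p(w)$ vanishes in three directions of $\ker\vartheta_p$, and it is divisible by $\vartheta_p$. It follows that along any line the function $\vartheta_{p+tw}(w)$ satisfies a homogeneous linear differential equation of first order. Thus a line which is tangent to the field of planes at one point is tangent everywhere. These lines form a hypersurface of $\GG$ which contains $\Sigma$. It has degree $1$, since its lines through a general point form a single pencil. This is impossible, so $h=3$ and $\delta=6$.

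As $e\le2$, $\Sigma$ is not rational by Theorem \ref{thm:known}(d), and so $\deg\Sigma\ge5$. If $e=1$, a general hyperplane section has geometric genus greater than $\deg\Sigma$, and Castelnuovo's bound gives $\deg\Sigma\ge10$.

(b) Let $x_i,y_i$ be a symplectic basis of $H^1(A,\Q)$. The class of $Y$ is a positive multiple of $\theta^2$. So on $S$ the four classes $x_i\wedge y_i$ have square $0$, and any two of them have the same product $m>0$. The other $24$ monomials span twelve hyperbolic planes orthogonal to these classes. Since $b_2(S)=29$, we obtain
\begin{equation}\label{eq:lattice}
H^2(S,\Q)\cong\langle1,-1\rangle^{\oplus12}\oplus\langle3m,-m,-m,-m\rangle\oplus\langle-3\rangle.
\end{equation}
Here the last summand is the orthogonal complement of $H^2(A,\Q)$. It is of type $(1,1)$ and negative, and its discriminant is determined by the unimodularity of $H^2(S,\Z)$. Since $\delta=6$, \eqref{eq:DL} gives $s=0$. So a curve contracted by $a$ would be a $(-2)$--curve spanning the last summand. But $2/3$ is not a square. Hence $a$ is finite and $S$ contains no rational curves.

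(c) We have $\NS(S)_\Q\cong\langle3m,-3\rangle$. If the discriminant were $-22$, we could take $m=22$ in \eqref{eq:lattice}. The second residue form at the prime $11$ would then be a multiple of $\langle3,-1,-1,-1\rangle$. This is not hyperbolic, because $-3$ is not a square modulo $11$. But the second residue forms of a unimodular lattice are hyperbolic.
\end{proof}

\begin{lem}\label{lem:imm}
If $\kappa=4$, then either $a$ is an immersion or $S$ is as in Example \ref{ex:sym}.
\end{lem}

\begin{proof}
The moving part of $|K|$ has self--intersection at least $10$, hence canonical degree at least $15$. So every fixed curve $\Gamma$ of $|K|$ has $K\cdot\Gamma\le6$. If $\Gamma^2>0$, the index theorem and parity give $\Gamma^2=1$ and $K\cdot\Gamma=5$. Then $p_a(\Gamma)=4$ and Theorem \ref{thm:known}(e) applies. So we may assume that $\Gamma^2\le0$ for all fixed curves.

Let $\xi$ be the class of $\OO(1)$ on the bundle of tangent directions of $S$. The base locus of $V^*=H^0(\xi)$ consists of the directions killed by $da$. Since $a$ is finite, a curve in it is either a fibre or a birational lift $\widetilde\Gamma$ of a fixed curve $\Gamma$, and the kernel of $da$ is generically transversal to $\Gamma$. In the second case the conormal bundle of $\Gamma$ maps non--trivially to $\xi|_{\widetilde\Gamma}$, so $\xi\cdot\widetilde\Gamma\ge-\Gamma^2\ge0$. Hence $\xi$ is nef.

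Resolve the base locus and let $\xi'$ be the moving part. Then
\[
6=K^2-c_2=\xi^3\ge\xi^2\xi'\ge\xi\xi'^2\ge\xi'^3=\delta=6.
\]
Nef and big classes for which the Khovanskii--Teissier inequalities are equalities are proportional \cite[Theorem D]{BFJ}. So $\xi=\xi'$ and the base locus is empty.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm:main}]
Let $S$ be generic with $q=4$. We may assume that $\kappa=4$ and that $a$ is an immersion. Then $Q$ is the normal bundle on $S$, with $\det Q=K$, $c_2(Q)=6$ and $H^0(Q)=V$. For $\alpha\in\Pic^0(S)$ we have
\[
\chi(Q\otimes\alpha)=0,\qquad h^2(Q\otimes\alpha)=h^0(Q\otimes\alpha^{-1}).
\]
The Fourier--Mukai transform of $a_*Q$ does not have finite support, because $\ch_2(a_*Q)=2[Y]\ne0$. Therefore there are infinitely many $\alpha\neq 0$ with $h^0(K+\alpha)=3$ for which $Q\otimes\alpha$ has a non--zero section $\sigma$.

For such an $\alpha$, the map $V\to H^0(K+\alpha)$, $v\mapsto v\wedge\sigma$, has a non--zero element $v$ in its kernel. Let $\OO_S(D)\subset Q$ be the saturation of the subsheaf generated by $v$, and set $G=K-D$. Then $\sigma$ defines a curve $D'\in|D+\alpha|$, and $D\cdot G\le c_2(Q)=6$. The number $D\cdot G$ is even. Moreover $h^0(D)=1$, because $\bigwedge^2V\to H^0(K)$ is injective.

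The space $V/\C v$ gives a net in $|G|$ without fixed part. The map to $\pp^2$ defined by this net is dominant, since a $1$--form vanishes on each of its fibres and $A$ is simple. Let $g_1,g_2,g_3$ be a general basis of the net. The space $g_1H^0(K)$ has dimension $6$. The restriction of $g_2H^0(K)$ to the curve $g_1=0$ has dimension $6-h^0(D)=5$. The restriction of $g_3H^0(K)$ to the general fibre $g_1=g_2=0$ has dimension at least $2$, since otherwise $\Sigma$ would be birational to $\pp^2$. As $G$ is nef and big, we get
\begin{equation}\label{eq:G}
3+G^2+\tfrac12D\cdot G=h^0(K+G)\ge13.
\end{equation}

As $\alpha$ varies, the components of $D$ and $D'$ have bounded degree and lie in infinitely many linear equivalence classes. So one of them, say $C$, belongs to an irreducible family of irreducible curves which are not all linearly equivalent. We have $C^2>0$, since $S$ has no pencil of positive genus.

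Suppose that $C^2\ge2$. By the index theorem and parity, $K\cdot D\ge K\cdot C\ge8$. So $D^2\ge8-D\cdot G$, while $G^2\ge10-\frac12D\cdot G$ by \eqref{eq:G}. The index theorem now forces $D\cdot G=6$. Then $D^2+G^2=9$, hence $D^2=2$ and $G^2=7$. This contradicts Lemma \ref{lem:k4}(c).

So $C^2=1$. The map $\Pic^0(S)\to\Pic^0(C)$ has finite kernel, hence the other curves of the family cut on $C$ a variable smooth point. Differences of such points generate $\Pic^0(C)$, so this map is onto and $p_a(C)=4$. By Theorem \ref{thm:known}(e), $S$ is as in Example \ref{ex:sym}.

Finally we drop the assumption that $S$ is generic. If $q=3$, then $A$ is not simple, by Lemma \ref{lem:q3} and specialization. So $S$ maps onto an elliptic curve and, not being fibred, it has a pencil of genus $1$. If $q=4$, then $S$ is a limit of surfaces $C_t(2)$, on which the polarization defined by $K$ is a fixed multiple of the principal one. So $A$ is principally polarized, and the curves $C_t$, suitably translated, have as a limit an effective $1$--cycle $C_0$ of minimal class with $C_0+C_0\subseteq Y$. By the Matsusaka--Ran criterion \cite{Ra}, the components of $C_0$ are smooth and $A$ is the product of their Jacobians. Since $Y$ is not a product, $C_0$ is irreducible. Thus $Y=W_2(C_0)$ and $S=C_0(2)$.
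\end{proof}

\section{Proof of Theorem \ref{classification}}\label{sec:proof}

For a minimal surface $T$ we write $\Delta(T)=K_T^2-4\chi(\OO_T)$. We set
\[
k=K^2-4p_g+4=\Delta(S)-4(q-2).
\]
A direct computation gives $k=0$ in cases (i)--(iv) and (vi). In case (v) this follows from Theorem \ref{thm:known}(a) and the next lemma, which improves by one the bound of Causin and Pirola \cite{CP}.

\begin{lem}\label{lem:54}
If $p_g=5$, $q=4$ and $S$ is not fibred, then $K^2\le16$.
\end{lem}

\begin{proof}
The hermitian form $\langle\phi,\psi\rangle=\int_S\phi\wedge\bar\psi$ on $\bigwedge^2V^*$ is semipositive. Its kernel is a line, which is not isotropic for the Pl\"ucker quadric. By Takagi's factorization, the hermitian form and the quadric can be diagonalized simultaneously. Since ${\rm SL}_4\to{\rm SO}_6$ is onto, there is a basis $\omega_1,\dots,\omega_4$ of $V^*$ such that, with $\omega_{ij}=\omega_i\wedge\omega_j$, the six elements
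\[
\omega_{12}\pm\omega_{34},\qquad\omega_{13}\pm\omega_{42},\qquad\omega_{14}\pm\omega_{23}
\]
are orthogonal. Let $t_1\ge\dots\ge t_5>t_6=0$ be their squared norms, and set $t=\sum t_i$.

We have $\int_S\omega_i\wedge\bar\omega_j\wedge\omega_m\wedge\bar\omega_n=-\langle\omega_{im},\omega_{jn}\rangle$. So the matrix of the hermitian intersection form on the sixteen classes $\omega_i\wedge\bar\omega_j$ splits into four blocks of size $4$. Diagonalizing the blocks, one finds the eigenvalues $t/4$ and $(t_i+t_j)/2-t/4$ for $i<j$. By the index theorem the latter are all $\le0$, so they can vanish only if $t_i+t_j=t_1+t_2=t_3+t_4+t_5$. If $t_1>t_2$ there are at most four such pairs. If $t_1=t_2$, the last equality forces $t_4<t_1$, and there are at most three. Hence $28-K^2=h^{1,1}\ge12$.
\end{proof}

The next lemma makes strict an inequality of Lu and Zuo \cite{LZ}. The proof uses Pardini's covering trick \cite{Pa} and filtrations of the kind used in \cite{X2,BPS2}.

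\begin{lem}\label{lem:92}
If $a$ is not composed with an involution, then $K^2>\frac92\chi$.
\end{lem}

\begin{proof}
Assume that $K^2\le\frac92\chi$. Let $n>\deg a$ be a prime, set $N=n^{2q}$, and let $a_n\colon S_n\to A$ be the pull back of $a$ under multiplication by $n$. Since $N$ is prime to $(\deg a)!$, the maps $a_n$ and $a$ have the same monodromy group. So $a_n$ is not composed with an involution either. Let $C$ be the pull back under $a_n$ of a general member of a fixed very ample system on $A$. Then $C^2=cN/n^4$ and $K_{S_n}\cdot C=c'N/n^2$, with $c,c'$ positive constants. So the genus $g$ of $C$ is $O(N/n^2)$, and the largest $J$ such that $K_{S_n}-JC$ is effective is $O(n^2)$.

Let $M_j$ be the moving part of $|K_{S_n}-jC|$ and set $d_j=M_j\cdot C$. Let $r_j$ be the dimension of the restriction of $H^0(M_j)$ to $C$, and $w_j$ that of the restriction of ${\rm Sym}^2H^0(M_j)$. With sums over $0<j<J$, we have
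\begin{equation}\label{eq:sums}
\sum r_j\ge N\chi-o(N),\qquad NK^2\ge2\sum d_j,\qquad N(K^2+\chi)\ge2\sum w_j.
\end{equation}
The first and the third follow by filtering $H^0(K_{S_n})$ and $H^0(2K_{S_n})$ by the order of vanishing on $C$. The second follows from $M_j^2-M_{j+1}^2\ge d_j+d_{j+1}$.

For $j<J$ the map $a_n$ factors through the map given by $|M_j|$. So the latter has degree different from $2$, and it has the same degree on $C$. If the degree is at least $3$, then $d_j\ge3r_j-3$ and $w_j\ge2r_j-1$. Let $I$ be the set of indices for which the degree is $1$. For $j\in I$, Clifford's theorem and Castelnuovo's lemma give $d_j\ge2r_j-2$ and
\[
3r_j-3\le w_j\le\max\{d_j+1,\,2d_j+1-g\}.
\]
Since $d_j\le2g-2-jC^2$, it follows that $d_j\ge2r_j+\epsilon_j-4$, where $\epsilon_j=\min\{r_j,jC^2/3\}$.

The first two inequalities of \eqref{eq:sums} now give $\sum_Ir_j\ge\frac34N\chi-o(N)$. Adding the last two gives
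\[
10N\chi\ge N(2K^2+\chi)\ge10N\chi+2\sum\nolimits_I\epsilon_j-o(N),
\]
so $\sum_I\epsilon_j=o(N)$. Since $r_j\le g$, there is a constant $\lambda>0$ such that the indices $j\le\lambda n^2$ contribute at most $N\chi/4$ to $\sum_Ir_j$. For the other indices, $\epsilon_j$ is at least a fixed positive multiple of $r_j$. This is a contradiction for large $n$.
\end{proof}

Suppose next that $S$ has a rational map of degree $2$ onto a minimal surface $T$ of maximal Albanese dimension, with branch curve in $|2L|$. The formulas for the canonical resolution (see \cite[\S4]{LZ}) give
\begin{equation}\label{eq:double}
\Delta(S)=2\Delta(T)+2K_T\cdot L+2\sum(m_i-1)+\nu.
\end{equation}
Here the $m_i$ are positive integers, all equal to $1$ exactly when the singularities of the branch curve are negligible, and $\nu$ is the number of blow--ups from $S$ to the canonical resolution. All four terms are non--negative.

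\begin{lem}\label{lem:double}
Assume that $2\sum(m_i-1)+\nu\le1$. If $T$ is not of general type, then $\nu=0$. If $T$ is of general type and $K_T\cdot L=0$, then $\nu=0$ and $S\to T$ is \'etale.
\end{lem}

\begin{proof}
The singularities are negligible. In the first case $T$ contains no rational curves, so the canonical resolution is minimal. In the second case the branch curve is a forest of $(-2)$--curves, each of which meets the others in an even number of points. So these curves are disjoint, and their number is $-2L^2$, a multiple of $4$. Each of them gives a $(-1)$--curve on the cover, so there are none.
\end{proof}

For the rest of the section we assume that $k\in\{0,1\}$.

\begin{claim}\label{cl:q2}
If $q=2$, then we are in case (i) or (vii).
\end{claim}

\begin{proof}
If $k=0$, then $K^2=4\chi$ and we are in case (i) by \cite{BPS,LZ}. Let $k=1$. By \eqref{eq:double} and Lemma \ref{lem:double}, $a$ is not composed with an involution. So $4\chi+1>\frac92\chi$ by Lemma \ref{lem:92}, that is, $p_g=2$ and $K^2=5$. Such surfaces are Chen--Hacon surfaces by \cite[Theorem 1.1]{DJZ}.
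\end{proof}

\begin{claim}\label{cl:fibred}
If $S$ is fibred, then we are in case (ii), (iv) or (vi).
\end{claim}

\begin{proof}
Let $f\colon S\to B$ be a pencil of genus $b\ge2$, with general fibre $C$ of genus $g$. Let $K_f$ be the relative canonical class and $\chi_f=\deg f_*\OO_S(K_f)$. Then
\[
k=(K_f^2-4\chi_f)+4(g-2)(b-2)+4(b+g-1-q).
\]
The first term is non--negative by \cite{X2}, because $q>b$. By \cite{Be}, $q\le b+g$, with equality only for products, and the only product with $k\in\{0,1\}$ is (vi). So we may assume that $q=b+g-1$, that $(g-2)(b-2)=0$ and that $k=K_f^2-4\chi_f$.

Let $g\ge3$, so that $b=2$. If $\chi_f=0$, then $f$ is a fibre bundle $(B'\times C)/G$, where $G$ acts freely on $B'$ and faithfully on $C$, and $g(C/G)=g-1$. The Hurwitz formula gives case (iv). If $\chi_f>0$, then by Fujita's decomposition $f_*\OO_S(K_f)$ is the sum of $\OO_B^{g-1}$ and a line bundle of degree $\chi_f$. So $K_f$ is numerically equivalent to $\chi_fC+D$ with $D$ effective, and $k\ge K_f\cdot D$. Let $\Gamma$ be a horizontal component of $D$, of multiplicity $m$. From $(K_f+\Gamma)\cdot\Gamma\ge0$ we get
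\[
(m+1)K_f\cdot\Gamma\ge\chi_f\,C\cdot\Gamma>0.
\]
As $K_f$ is nef and $k\le1$, there is only one such $\Gamma$, and $m=1$. Then $C\cdot\Gamma=2g-2\ge4$ and $k\ge2$, a contradiction.

Let $g=2$. Then $Y$ is a principal bundle over $B$ under the elliptic curve $E=\ker(A\to J(B))$. Since $f$ has no multiple fibres, $H_1(C,\Z)\to H_1(E,\Z)$ is onto. So $f$ is of type $(E,d)$ in the sense of \cite[\S3]{X1}, with $d=\deg a\ge2$. Suppose that $d\ge3$. By Xiao's classification (loc.\ cit.), such a fibration, if not a product, is the pull back of a universal semistable one under a non--constant map from $B$ to the modular curve $X(d)$, and $K_f^2=(7-6/d)\chi_f>0$. So $k=(3-6/d)\chi_f$, which forces $d=3$ and $\chi_f=1$. But $\chi_f$ is a multiple of the degree of $B\to X(3)=\pp^1$, a contradiction.

Thus $d=2$ and we can apply \eqref{eq:double} with $T=Y$. We have $L\cdot E=1$, so $Y\to B$ has a section and $Y\cong B\times E$. Moreover $2K_Y\cdot L=4(q-2)$, hence $k=2\sum(m_i-1)+\nu$. By Lemma \ref{lem:double} we are in case (ii).
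\end{proof}

\begin{claim}\label{cl:bir}
If $q\ge3$ and $S$ is not fibred, then $a$ is birational.
\end{claim}

\begin{proof}
Set $m=4(q-2)\ge4$, so that $\Delta(S)\le m+1$. Let $T$ be a minimal surface dominated by $S$ through which $a$ factors. Then $T$ has Albanese variety $A$ and no pencil of genus $\ge2$, so it is of general type. By Theorem \ref{thm:known}(a) and \eqref{eq:cdf}, either $T=C(2)$ with $g(C)=3$, in which case $m=4$ and $\Delta(T)=2$, or
\begin{equation}\label{eq:T}
\Delta(T)\ge m,\qquad K_T^2\ge2m.
\end{equation}

Suppose that $a$ is composed with an involution, and let $T$ be the minimal model of the quotient. By \eqref{eq:double} and Lemma \ref{lem:double}, $T=C(2)$ and $S\to T$ is \'etale. Since $H_1(T,\Z)$ is torsion free, $a$ lifts to a connected double cover of $A$, which is absurd. So there is no such involution, and $K^2\le9(m+1)$ by Lemma \ref{lem:92}.

Now let $T$ be the minimal model of $Y$, and suppose that $d=\deg a\ge3$. Let $X$ be the normalization of $T$ in $\C(S)$, let $S'$ be its minimal resolution, and let $H$ be the pull back of $K_T$ to $S'$. Set $\rho=(K_{S'}-H)\cdot H$. By \cite[Lemma 2.2]{DLL},
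\[
0\le\rho\le(d-1)(K^2-H^2).
\]
If $T=C(2)$, then $H$ is trivial on the curves contracted by $S'\to S$, and so $\rho\le K^2-H^2\le45-6d$. If \eqref{eq:T} holds, then $K^2\le\frac{45}4m$ and $H^2\ge2dm$, and we note that $\frac{45}4(d-1)\le2d(d+1)$. In both cases we obtain $\rho\le2H^2$.

Let $P_i$ be the normalizations of the components of $X\times_TX$ other than the diagonal, and let $D_i$ be the divisorial part of the preimage of the diagonal in $P_i$. By \cite[(2.2), (2.3) and Proposition 3.1]{DL2}, the degrees $\rho_i$ of $K_T$ on the $D_i$ add up to $\rho$, and
\begin{equation}\label{eq:pairs}
K_{S'}^2-c_2(S')\ge d\big(K_T^2-c_2(T)\big)+\rho-\sum D_i^2.
\end{equation}
Let $n_i$ be the degree of $P_i$ over $X$. We have $\rho_i/n_i\le\rho/2$. This is clear if $n_i\ge2$. If $n_i=1$, then $P_i$ is the graph of an automorphism of order greater than $2$, and the graph of its inverse is another component with the same $\rho_i$. By the index theorem,
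\[
\sum D_i^2\le\sum\frac{\rho_i^2}{n_iH^2}\le\frac{\rho^2}{2H^2}\le\rho.
\]
So \eqref{eq:pairs} gives $K^2-c_2(S)\ge d(K_T^2-c_2(T))$. Adding $K^2\ge dK_T^2$ and using Noether's formula, we get $\Delta(S)\ge d\Delta(T)>m+1$, a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{classification}. By the three claims, we may assume that $q\ge3$, that $S$ is not fibred and that $a$ is birational. By Theorem \ref{thm:known}(b),
\[
6\chi+2q-6\le K^2\le4\chi+4q-7.
\]
So $\chi\le q-1$, and $p_g$ is $2q-3$ or $2q-2$. If $p_g=2q-3$, we are in case (v) by Theorem \ref{thm:known}(c), and $k=0$ by Lemma \ref{lem:54}. If $p_g=2q-2$ and $k=0$, equality holds in Theorem \ref{thm:known}(b). Then $q=3$ and the canonical model is a divisor $Y\subset A$ with $Y^3=12$, which is case (iii). If $p_g=2q-2$ and $k=1$, Theorem \ref{thm:main} gives case (viii) or (ix). \qed

\begin{rem}
In case (viii), Proposition \ref{prop:moduli} gives $r\ge4$, and non--simple abelian threefolds depend on exactly $4$ moduli. So, if such surfaces exist, the Albanese variety of a generic one is isogenous to the product of a general elliptic curve and a general abelian surface. It then has Picard number $2$, and the Chern class identity used in Lemma \ref{lem:q3} no longer bounds $Y^3$.
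\end{rem}

\end{document}
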